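\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\GL}{GL}
\newcommand\Z{\mathbf{Z}}
\newcommand\Q{\mathbf{Q}}
\newcommand\F{\mathbf{F}}
\newcommand\fm{\mathfrak{m}}

\title{A Hasse--Witt criterion for higher-level canonical subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a truncated Barsotti--Tate group of level $N\geq2$ over a complete rank-$1$ valuation ring of mixed characteristic $(0,p)$. We determine exactly which Hasse--Witt operators force $G$ to have a level-$N$ canonical subgroup, defined by proximity to the origin. The condition is $p\lambda+\sigma<p^{2-N}$, where $\lambda$ and $\sigma$ are the largest valuations of an eigenvalue and of an elementary divisor of the operator. We compute the radius of the subgroup exactly. Conversely, a group of codimension $c$ with a canonical subgroup of level $N+c$ satisfies this inequality. The shift by $c$ is optimal when $p$ is odd and $c\geq3$.
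\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
For an elliptic curve with good reduction over a $p$-adic field, one number governs the canonical subgroups. By work of Katz and Lubin \cite{Ka}, extended to higher levels by Buzzard \cite{Bu}, the level-$N$ canonical subgroup exists precisely when the valuation $H$ of the Hasse invariant is less than $1/(p^{N-2}(p+1))$, and then $H$ determines its radius. In higher dimensions the Hasse invariant is the determinant of the Hasse--Witt operator, and it loses too much information to play this role. For example, all powers of an elliptic curve have canonical subgroups of the same levels and radii, while the valuation of the determinant grows with the exponent.

\subsection{}
In this paper we work with the operator itself. For each $N\geq2$ we find the weakest condition on it that guarantees a level-$N$ canonical subgroup, and we read off the exact radius. We then bound the number of further levels that an individual group can have.

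\subsection{}
We use the metric notion of canonical subgroup studied by Conrad \cite{Co} and Rabinoff \cite{Ra}. Our starting point is \cite[Theorem~1.9]{Ra}, which gives existence when $H<(p-1)/p^N$. Fargues \cite{Fa} constructs canonical subgroups as steps of Harder--Narasimhan filtrations, for $H<1/(2p^{N-1})$ if $p\geq5$. Over discretely valued fields, Hattori \cite[Theorem~1.1]{Ha1} lifts the kernel of the $N$-fold Frobenius when $H<1/(p^{N-2}(p+1))$. He proves that the points of this lift form a free $\Z/p^N\Z$-module when $H<(p-1)/(p^N-1)$. He identifies it with the metric subgroup when $N=1$, and in \cite[Theorem~1.2]{Ha2} when $H<(p-1)/p^N$. Nath's prismatic construction of Frobenius lifts \cite{Na} has Hattori's bound over perfectoid rings. All of these hypotheses concern the determinant. Two-term inequalities resembling ours occur in the work of Goren and Kassaei \cite{GK}, where they involve the partial Hasse invariants supplied by real multiplication.

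\subsection{Overview of results}
Let $K$ be a complete non-Archimedean extension of $\Q_p$, with valuation ring $R$ and $\ord(p)=1$. Canonical subgroups are insensitive to extension of $K$ \cite[\S7]{Ra}, so \emph{we assume throughout that $K$ is algebraically closed}. The valuation of a vector or matrix is the least valuation of its entries. Valuations on $R/pR$ are truncated at $1$.

Let $G$ be a truncated Barsotti--Tate group over $R$ of level at least $N$, or a $p$-divisible group. Let $g\geq1$ be its dimension, $h$ its height, and $c=h-g$ its codimension. For $x\in G^\circ(R)$, the valuation $\ord(x)$ of its coordinates does not depend on the choice of parameters at the origin. If
\[ \{x\in G^\circ[p^N](R) : \ord(x)\geq r\}\cong(\Z/p^N\Z)^g \]
for some $r$, this group is the \emph{level-$N$ canonical subgroup} $C_N=C_N(G)$, and we say that it is \emph{cut out at $r$}. We put $r_N=r_N(G)=\min_{x\in C_N}\ord(x)$. Thus $p^{-r_N}$ is the radius of the smallest ball containing $C_N$.

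\subsection{}
Let $G_0=G\otimes R/pR$. The tangent map of the Verschiebung $V:G_0^{(p)}\to G_0$ is the linearization of a $p$-linear endomorphism $\Phi$ of the free $R/pR$-module $\Lie(G_0)$, called the \emph{Hasse--Witt operator}. We have $H=\ord(\det\Phi)$. Call a vector \emph{primitive} if it is part of a basis, and set
\begin{align*}
\lambda&=\sup\{\ord(\alpha) : \Phi(e)=\alpha e\text{ for some primitive }e\},\\
\sigma&=\sup\{\ord(\Phi(e)) : e\text{ primitive}\}.
\end{align*}
Then $\sigma$ is the largest valuation of an elementary divisor of $\Phi$, and $0\leq\lambda\leq\sigma\leq H\leq1$. For a product of groups, $\lambda$ and $\sigma$ are the maxima of their values on the factors.

\begin{thm}\label{thm:main}
Let $N\geq2$. The following are equivalent.
\begin{enumerate}
\item[(i)] $p\lambda+\sigma<p^{2-N}$.
\item[(ii)] Every truncated Barsotti--Tate group of level $N$ and height $h$ over $R$ with Hasse--Witt operator isomorphic to $\Phi$ has a level-$N$ canonical subgroup.
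\item[(iii)] $G$ has a level-$N$ canonical subgroup, and $r_N>\sigma/(p(p-1))$.
\end{enumerate}
When these conditions hold,
\[ r_N=\frac1{p^{N-1}(p-1)}-\frac{\lambda}{p-1}, \]
and $C_N$ is cut out at every $r$ with $\sigma/(p(p-1))<r\leq r_N$.
\end{thm}

We call (i) the \emph{criterion at level $N$}. It does not involve $g$ or $h$, and at every level it is satisfied by some groups with $H=1$. It cannot be expressed through the elementary divisors alone (Example~\ref{eg:cyclic}). The constants of Katz--Lubin and of Rabinoff appear as its two extreme cases.

\begin{cor}\label{cor:bounds}
Let $N\geq1$. The level-$N$ canonical subgroup exists if
\[ \sigma<\frac1{p^{N-2}(p+1)}\qquad\text{or if}\qquad\lambda<\frac{p-1}{p^N}. \]
For $N\geq2$, neither constant can be replaced by a larger one independent of $g$.
\end{cor}

Since $\sigma\leq H$, the first case includes the Katz--Lubin bound on $H$, about which Rabinoff asks in \cite[\S1]{Ra}.

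A particular group may have a canonical subgroup even though the criterion fails. Our second theorem limits this phenomenon.

\begin{thm}\label{thm:converse}
Let $N\geq2$.
\begin{enumerate}
\item[(a)] If $c\leq1$, then $G$ has a level-$N$ canonical subgroup if and only if $p\lambda+\sigma<p^{2-N}$.
\item[(b)] For any $c$, if $G$ has a level-$(N+c)$ canonical subgroup then $p\lambda+\sigma<p^{2-N}$.
\item[(c)] If $p$ is odd and $c\geq3$, there is a $p$-divisible group of codimension $c$ over $R$ that has a level-$(N+c-1)$ canonical subgroup and satisfies $p\lambda+\sigma\geq p^{2-N}$.
\end{enumerate}
\end{thm}

\subsection{}
We outline the proofs. The fixed vectors of $\Phi$ span a lattice whose size is measured by $\lambda$ (\S\ref{sec:fixed}). On suitable multiples of this lattice, $[p]$ reduces to a Frobenius or Artin--Schreier map, and this produces the first $N-1$ levels. For the last level we divide by $p$ on a ball, where only $\sigma$ intervenes (\S\ref{sec:counting}). The logarithm used in \cite{Ra} counts all the $p$-power torsion in a ball. Working with $[p]$ lets us use balls that also contain torsion of order greater than $p^N$.

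In \S\ref{sec:necessity} we construct, for each $\Phi$, a group for which the criterion is necessary. In \S\ref{sec:converse} we show that the non-canonical $p$-torsion of any group comes within a controlled distance of the origin. The examples for Theorem~\ref{thm:converse}(c) are built in \S\ref{sec:examples}.

\begin{rem}
We do not determine the optimal condition on $\Phi$ at level $1$, nor whether the shift in Theorem~\ref{thm:converse}(b) is optimal when $p=2$ or $c=2$. We also do not discuss the reduction of the schematic closure of $C_N$.
\end{rem}

\subsection{General notation}
Let $\fm$ be the maximal ideal of $R$, let $k$ be the residue field, and let $\Gamma=\ord(K^\times)$. For a vector or matrix $M$, we write $M^{(n)}$ for its entrywise $n$th power. A congruence modulo $\fm$ between vectors or matrices over $K$ means that the difference has positive valuation. We set
\[ B(r)=\{x\in K^g:\ord(x)\geq r\},\qquad\theta_n=\frac1{p^{n-1}(p-1)}\quad(n\geq0). \]
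Fix $\tau_n\in R$ with $\tau_1^{p-1}=-p$ and $\tau_{n+1}^p=\tau_n$, so that $\ord(\tau_n)=\theta_n$. The group of $R$-points of $G[p^n]$ is also written $G[p^n]$.

\section{Generalities concerning multiplication by $p$}

\subsection{}\label{par:coords}
The operator $\Phi$ and the canonical subgroups depend only on $G^\circ$. Since $K$ is algebraically closed, every connected truncated Barsotti--Tate group over $R$ extends to a connected $p$-divisible group \cite[\S12]{Ra}. Unless we say otherwise, $G$ is from now on a connected $p$-divisible group, viewed as a formal group in parameters $X=(X_1,\ldots,X_g)$. Each $B(r)$ with $r>0$ is a subgroup of $G(R)$, and $\ord(x-_Gy)=\ord(x-y)$.

We may choose $p$-typical parameters, in which the logarithm has the form $X+\sum_{n\geq1}L_nX^{(p^n)}$ with $L_n\in M_g(K)$ \cite[\S\S15--16]{Haz}. The group law is then additive in degrees less than $p$, and each $\zeta\in\mu_{p-1}(\Z_p)$ acts by $X\mapsto\zeta X$. If $A\in M_g(R)$ lifts the matrix of $\Phi$, then
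\begin{equation}\label{eq:p}
[p](X)=pX+AX^{(p)}+pf(X)+q(X),
\end{equation}
where $f$ and $q$ are integral and have no terms of degree less than $p$ and $p^2$, respectively (cf.\ \cite[\S3.6]{Ka}, \cite[\S11]{Ra}). Indeed, $[p](X)\equiv V(X^{(p)})\pmod p$, and commutation with $\mu_{p-1}$ shows that all degrees occurring in $V$ are congruent to $1$ modulo $p-1$.

\subsection{}\label{par:levels}
If $x\neq0$ and $\ord(x)>\theta_1$, then \eqref{eq:p} gives $\ord([p]x)=1+\ord(x)$. Hence a nonzero torsion point satisfies $\ord(x)\leq\theta_1$, and consequently $\ord([p]x)\geq p\ord(x)$. If $C_N$ exists, then so does $C_n=C_N[p^n]=[p^{N-n}]C_N$ for $1\leq n\leq N$, and
\begin{equation}\label{eq:levels}
r_n\geq p^{N-n}r_N,\qquad G[p]\cap B(r_N)=C_1.
\end{equation}
We recognize canonical subgroups by the following fact. An abelian group killed by $p^N$ whose $p$-torsion has order $p^g$ has at most $p^{Ng}$ elements, with equality exactly when it is isomorphic to $(\Z/p^N\Z)^g$.

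Roots will be counted with a standard lemma.

\begin{lem}\label{lem:count}
Let $F_1,\ldots,F_g\in R\langle X\rangle$ be restricted power series whose Jacobian determinant vanishes nowhere on $R^g$. Suppose that $F_i$ is congruent modulo $\fm$ to $X_i^{m_i}$ plus terms of total degree less than $m_i$, where $m_i\geq1$. Then every fiber of $F:R^g\to R^g$ has exactly $m_1\cdots m_g$ points.
\end{lem}

\begin{proof}
The congruences hold modulo some nonzero $\varpi\in\fm$. By induction on total degree, the products $F^\beta X^\alpha$ with $0\leq\alpha_i<m_i$ form a basis of $(R/\varpi)[X]$. Since $R\langle X\rangle$ is $\varpi$-adically complete and torsion-free, it is free of rank $\prod m_i$ over $R\langle F\rangle$. The fibers over $K$ are reduced by the Jacobian hypothesis.
\end{proof}

We apply this only to maps obtained from $[p]$ by linear changes of variables in the source and target. The Jacobian hypothesis then holds, because $[p]$ is a homomorphism with tangent map $p$.

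\section{The fixed vectors of the Hasse--Witt operator}\label{sec:fixed}

\subsection{}
For $\ell\in\Gamma$ with $0\leq\ell<1/p$, define
\[ E_\ell=\{u\in B(-\ell):Au^{(p)}\equiv u\bmod\fm\}\big/\fm^{\oplus g}. \]
Choose $\beta\in R$ of valuation $\ell$. Since $p\in\beta^p\fm$, multiplication by $\beta$ identifies $E_\ell$ with the group of $y\in(R/pR)^g$ satisfying $\Phi(y)\equiv\beta^{p-1}y$ modulo $\beta^p\fm$, taken modulo $\beta\fm$. In particular $E_\ell$ depends only on $\Phi$.

As in \cite{Ha1,Ha2}, we solve such congruences in characteristic $p$. The tilt $K^\flat$ is a complete algebraically closed field of characteristic $p$ with value group $\Gamma$. There is an isomorphism $R^\flat/p^\flat\cong R/pR$ preserving truncated valuations, where $\ord(p^\flat)=1$ \cite[\S3]{Sch}. For any lift $A^\flat\in M_g(R^\flat)$ of the matrix of $\Phi$, put
\[ \Fix(A^\flat)=\{u\in(K^\flat)^g:A^\flat u^{(p)}=u\}. \]
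By Lang's theorem this is an $\F_p$-space of dimension at most $g$, and it contains a basis of $(K^\flat)^g$ if $\det A^\flat\neq0$. The map $u\mapsto u-A^\flat u^{(p)}$ is bijective on vectors of positive valuation, being inverted by a geometric series. Therefore
\begin{equation}\label{eq:E}
E_\ell\cong\{u\in\Fix(A^\flat):\ord(u)\geq-\ell\}.
\end{equation}

\begin{lem}\label{lem:fixed}
\begin{enumerate}
\item[(i)] We have $\#E_\ell\leq p^g$, with equality if and only if $\lambda\leq(p-1)\ell$.
\item[(ii)] If $\lambda<(p-1)/p$, there is $U\in\GL_g(K)$ such that
\[ \ord(U)=-\frac{\lambda}{p-1},\qquad U^{-1}\in M_g(R),\qquad U^{-1}AU^{(p)}\equiv I\bmod\fm. \]
\item[(iii)] We always have $(p-1)\sigma\leq p\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Write a nonzero $u\in\Fix(A^\flat)$ as $be$ with $e$ primitive. Then $A^\flat e^{(p)}=b^{1-p}e$. So if $\lambda<1$, then
\begin{equation}\label{eq:size}
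0\leq-(p-1)\ord(u)\leq\lambda.
\end{equation}
If $\lambda\leq(p-1)\ell$, choose $A^\flat$ with nonzero determinant; then \eqref{eq:E} gives $\#E_\ell=p^g$. If $\lambda>(p-1)\ell$, choose a primitive $e$ with $\Phi(e)=\alpha e$ and $\ord(\alpha)>(p-1)\ell$. Lift these to $e^\flat$ and $\alpha^\flat\neq0$. After changing one column of $A^\flat$ by a multiple of $p^\flat$, we have $A^\flat(e^\flat)^{(p)}=\alpha^\flat e^\flat$. A multiple of $e^\flat$ is then a fixed vector of valuation less than $-\ell$, so $\#E_\ell<p^g$. This proves (i).

Suppose that $\lambda<(p-1)/p$ and $\det A^\flat\neq0$. Let the columns of $U^\flat$ be an $\F_p$-basis of $\Fix(A^\flat)$, and put $\ell=-\ord(U^\flat)$. Then \eqref{eq:size} gives $0\leq\ell\leq\lambda/(p-1)$, and (i) gives $\ell=\lambda/(p-1)$. The matrix $Y^\flat=(U^\flat)^{-1}$ satisfies $(Y^\flat)^{(p)}=Y^\flat A^\flat$. Hence $p\ord(Y^\flat)\geq\ord(Y^\flat)$, and $Y^\flat$ is integral. From $(A^\flat)^{-1}=(U^\flat)^{(p)}Y^\flat$ we get $\sigma\leq p\ell$. This proves (iii), which is trivial when $\lambda\geq(p-1)/p$.

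Finally, choose $\beta^\flat$ of valuation $\ell$. Choose $\beta,W,Y$ over $R$ with the same reductions as $\beta^\flat,\beta^\flat U^\flat,Y^\flat$. Modulo $p$ we have $YW\equiv\beta I$ and $AW^{(p)}\equiv\beta^{p-1}W$. As $p\ell<1$, the matrix $U=\beta^{-1}W$ satisfies $YU\equiv I$ and $AU^{(p)}\equiv U$ modulo $\fm$. This proves (ii).
\end{proof}

The lattice $UR^g$ is a tangent-space analogue of the lattice generated by the image of the Hodge--Tate map in \cite{Fa,AIP}.

\begin{lem}\label{lem:torsion}
For $\ell\in\Gamma\cap[0,1/p)$, the map $x\mapsto x/\tau_1$ induces a bijection $G[p]\cap B(\theta_1-\ell)\to E_\ell$.
\end{lem}

\begin{proof}
For $u\in B(-\ell)$, equation \eqref{eq:p} gives
\[ \tau_1^{-p}[p](\tau_1u)\equiv Au^{(p)}-u\bmod\fm, \]
since $pf$ and $q$ contribute valuations at least $1-p\ell$ and $p-p^2\ell$. So the map is defined. It is injective because distinct torsion points satisfy $\ord(x-y)\leq\theta_1$.

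If $u$ represents an element of $E_\ell$, then $\ord([p](\tau_1u))>p\theta_1=1+\theta_1$. For $r\in\Gamma$ with $r>\theta_1$, Lemma~\ref{lem:count} with all $m_i=1$ gives $[p]B(r)=B(r+1)$. Hence $[p]y=[p](\tau_1u)$ for some $y$ with $\ord(y)>\theta_1$. The $p$-torsion point $\tau_1u-_Gy$ maps to the class of $u$.
\end{proof}

\begin{eg}\label{eg:cyclic}
Let $\Phi(x)=(x_2^p,\ldots,x_g^p,ax_1^p)$, where $H=\sigma=\ord(a)<1/2$. For a lift $A^\flat$ of the same shape, every nonzero fixed vector has valuation $-p^{g-1}H/(p^g-1)>-1/p$. By \eqref{eq:E} and Lemma~\ref{lem:fixed}(i),
\[ \lambda=\frac{p^{g-1}(p-1)}{p^g-1}H. \]
The criterion at level $N$ becomes $H<p^{2-N}(p^g-1)/(p^{g+1}-1)$, a bound which increases to $p^{1-N}$ with $g$. The diagonal operator with the same elementary divisors has $\lambda=H$, and its criterion is the Katz--Lubin bound.
\end{eg}

\section{Counting the torsion points near the origin}\label{sec:counting}

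In this section and the next we write $\ell=\lambda/(p-1)$.

\begin{prop}\label{prop:lattice}
Let $n\geq1$, and suppose that $\lambda<(p-1)/p^n$. With $U$ as in Lemma~\ref{lem:fixed}, put $\Lambda_n=\tau_nUR^g\subset B(\theta_n-\ell)$. Then $T_n=G[p^n]\cap\Lambda_n$ has $p^{ng}$ elements, and these generate $\Lambda_n$ as an $R$-submodule of $K^g$.
\end{prop}

\begin{proof}
For $1\leq j\leq n$ we have $\ell<p^{-j}<\theta_j$, so the series
\[ F_j(X)=\tau_j^{-p}U^{-1}[p](\tau_jUX) \]
converges on $R^g$. Consider the four terms of \eqref{eq:p}. The first contributes $p\tau_j^{1-p}X$, which is $-X$ if $j=1$ and vanishes modulo $\fm$ otherwise. The second contributes $X^{(p)}$ modulo $\fm$, because the coefficients of $(UX)^{(p)}-U^{(p)}X^{(p)}$ have valuation at least $1-p\ell>0$. The third contributes valuations at least $1-p\ell$. The fourth contributes valuations at least
\[ p^2(\theta_j-\ell)-p\theta_j=p^2(p^{-j}-\ell)>0. \]
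Thus $F_1\equiv X^{(p)}-X$, and $F_j\equiv X^{(p)}$ for $j>1$.

The set $T_n$ corresponds to the zeros of $F_1\circ\cdots\circ F_n$ in $R^g$. There are $p^{ng}$ of them by Lemma~\ref{lem:count}. The zeros of $F_1$ reduce onto $\F_p^g$ by Hensel's lemma. The other $F_j$ are surjective and reduce to Frobenius, so the zeros of the composite also reduce onto $\F_p^g$. They therefore generate $R^g$.
\end{proof}

\begin{prop}\label{prop:ball}
Suppose that $r\in\Gamma$ satisfies
\begin{equation}\label{eq:range}
\frac{\sigma}{p(p-1)}<r\leq\frac{1-\sigma}{p-1}.
\end{equation}
Then $[p]$ maps $B(r)$ onto the $R$-module $A\cdot B(pr)$, and each fiber has $p^g$ points.
\end{prop}

\begin{proof}
The inequalities force $\sigma<p/(p+1)$, so $A$ is invertible over $K$ and $\ord(A^{-1})=-\sigma$. Let $\ord(\tau)=r$ and consider $\tau^{-p}A^{-1}[p](\tau X)$. Its linear term has valuation $1-\sigma-(p-1)r\geq0$. The terms coming from $pf$ and $q$ have valuations at least $1-\sigma>0$ and $p(p-1)r-\sigma>0$. So it reduces to $X^{(p)}$ plus a linear map, and Lemma~\ref{lem:count} applies.
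\end{proof}

\begin{prop}\label{prop:compare}
Let $N\geq2$, and suppose that $\lambda<(p-1)/p^{N-1}$. Let $r\in\Gamma$ satisfy \eqref{eq:range} and $r\leq\theta_{N-1}-\ell$. Then $G[p^N]\cap B(r)\cong(\Z/p^N\Z)^g$ if and only if $r\leq\theta_N-\ell$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:ball}, the $p$-torsion of $B(r)$ has order $p^g$. So its $p^{N-1}$-torsion has at most $p^{(N-1)g}$ elements, and must equal $T_{N-1}$. Thus $G[p^N]\cap B(r)$ is the preimage of $T_{N-1}$ under $[p]:B(r)\to A\cdot B(pr)$. It has order $p^{Ng}$ if and only if $T_{N-1}\subset A\cdot B(pr)$.

The right side of this inclusion is an $R$-module. By Proposition~\ref{prop:lattice}, the inclusion is therefore equivalent to $\Lambda_{N-1}\subset A\cdot B(pr)$, that is, to $\theta_{N-1}+\ord(A^{-1}U)\geq pr$. Lemma~\ref{lem:fixed}(ii) gives $\ord(A^{-1}U)=\ord(U^{(p)})=-p\ell$. We conclude by \ref{par:levels}.
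\end{proof}

\subsection{Sufficiency of the criterion}\label{par:suff}
Assume that $p\lambda+\sigma<p^{2-N}$ with $N\geq2$. By Lemma~\ref{lem:fixed}(iii) we have $p\sigma\leq p\lambda+\sigma$. Hence
\[ \lambda\leq\sigma<p^{1-N}\leq\frac{p-1}{p^{N-1}}. \]
Moreover
\[ \frac{\sigma}{p(p-1)}<\theta_N-\ell<\min\Bigl\{\frac{1-\sigma}{p-1},\ \theta_{N-1}-\ell\Bigr\}. \]
The first inequality restates the criterion, and the second uses $p^{1-N}+\sigma<2p^{1-N}\leq1$. So Proposition~\ref{prop:compare} applies to every $r\in\Gamma$ with $\sigma/(p(p-1))<r\leq\theta_N-\ell$, and also to slightly larger $r$. It shows that $C_N$ exists, that it is cut out throughout this interval, and that $r_N=\theta_N-\ell$. This proves that (i) implies (ii), (iii) and the final assertion of Theorem~\ref{thm:main}.

\section{Necessity of the criterion}\label{sec:necessity}

In this section and the next we put
\[ \sigma'=\min\Bigl\{\sigma,\frac p{p+1}\Bigr\},\qquad s=\frac{\sigma'}{p(p-1)}=\min\Bigl\{\frac{\sigma}{p(p-1)},\frac1{p^2-1}\Bigr\}. \]

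\begin{prop}\label{prop:key}
Let $N\geq2$. If $C_N$ exists and $r_N>s$, then the criterion holds at level $N$.
\end{prop}

\begin{proof}
We use induction on $N$. We first show that
\begin{equation}\label{eq:apriori}
\sigma<\frac p{p+1},\qquad\lambda<\frac{p-1}{p^{N-1}},\qquad s<\theta_{N-1}-\ell.
\end{equation}

Let $N=2$. If $\sigma<1/p$, the first two inequalities are clear. Otherwise $r_1>ps\geq\theta_2=\theta_1-1/p$ by \eqref{eq:levels}. Lemmas~\ref{lem:torsion} and~\ref{lem:fixed}(i) then give
\[ \lambda\leq1-(p-1)r_1<1-\sigma'\leq\frac{p-1}p. \]
If we had $\sigma\geq p/(p+1)$, this would give $\lambda<1/(p+1)$. Lemma~\ref{lem:fixed}(iii) would then yield $\sigma<p/(p^2-1)\leq p/(p+1)$, which is absurd. The third inequality follows from the first, since $s<(1-\sigma)/(p-1)\leq\theta_1-\ell$.

Let $N\geq3$. Since $r_{N-1}>ps\geq s$, the criterion holds at level $N-1$ by induction. By \ref{par:suff} we have $\sigma<1/p$ and
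\[ \theta_{N-1}-\ell=r_{N-1}>ps=\frac{\sigma}{p-1}\geq\ell. \]
Thus $\ell<\theta_{N-1}/2\leq p^{1-N}$, and \eqref{eq:apriori} follows.

By \eqref{eq:apriori} we have $s=\sigma/(p(p-1))$, and we can choose $r\in\Gamma$ with $s<r\leq r_N$ satisfying the hypotheses of Proposition~\ref{prop:compare}. The group $G[p^N]\cap B(r)$ contains $C_N$, and its $p$-torsion has order $p^g$ by Proposition~\ref{prop:ball}. So it equals $C_N$. Hence $s<r\leq\theta_N-\ell$, which is the criterion.
\end{proof}

\begin{prop}\label{prop:extremal}
Let $A\in M_g(R)$ have corank $\kappa\geq1$ modulo $\fm$. There is a connected $p$-divisible group $G_A$ over $R$, of dimension $g$ and height $g+\kappa$, such that $\Phi$ has matrix $A\bmod p$ and $\#(G_A[p]\cap B(s))\geq p^{g+1}$.
\end{prop}

\begin{proof}
Using Smith normal form and taking $p$th roots of entries, write $A=PDS^{(p)}$ with $P,S\in\GL_g(R)$ and $D=\operatorname{diag}(d_1,\ldots,d_g)$. Put $A'=PS^{(p^2)}$. Define $L_0=I$, $L_1=A/p$, and
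\[ pL_n=L_{n-1}A^{(p^{n-1})}+L_{n-2}(A')^{(p^{n-2})}\qquad(n\geq2). \]
Then $\sum L_nX^{(p^n)}$ is the logarithm of a formal group law $G_A$ over $R$. This law is the specialization $(V_1,V_2,V_3,\ldots)=(A,A',0,\ldots)$ of Hazewinkel's $g$-dimensional $p$-typical law $F_V$ \cite[\S10]{Haz}.

Put $Y=[p](X)$. Up to terms of degree greater than $p^2$, we have
\[ Y+L_1Y^{(p)}+L_2Y^{(p^2)}=pX+AX^{(p)}+(p^{-1}AA^{(p)}+A')X^{(p^2)}. \]
In these degrees $L_2Y^{(p^2)}=p^{p^2}L_2X^{(p^2)}\equiv0\pmod p$, and \eqref{eq:p} gives $Y^{(p)}\equiv(AX^{(p)})^{(p)}\pmod{p^2}$. (Comparing terms of degree $p$ shows that $A$ does lift the matrix of $\Phi$.) Write $(AX^{(p)})^{(p)}=A^{(p)}X^{(p^2)}+pw(X)$, with $w$ integral and homogeneous of degree $p^2$. Then
\[ [p](X)\equiv AX^{(p)}+A'X^{(p^2)}-Aw(X) \]
modulo $p$ and terms of degree greater than $p^2$. To the same precision, the components of $\Psi(X)=P^{-1}[p](S^{-1}X)$ are
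\begin{equation}\label{eq:Psi}
\Psi_i\equiv d_iX_i^p+X_i^{p^2}-d_iw'_i(X),
\end{equation}
with $w'_i$ integral and homogeneous of degree $p^2$.

Choose $\varpi\in\fm$ dividing $p$ and every non-unit $d_i$. Modulo $\varpi$, the lowest-degree form of $\Psi_i$ is $d_iX_i^p$ if $d_i$ is a unit, and is $X_i^{p^2}$ otherwise. Hence $(R/\varpi)[[X]]$ is free of rank $p^{g+\kappa}$ over $(R/\varpi)[[\Psi]]$, and the same holds over $R$ by completeness. So $[p]$ is an isogeny, and $G_A$ is $p$-divisible of height $g+\kappa$.

Now let $\ord(\tau)=s>0$. Since $1+s\geq p^2s$, all coefficients of $\Psi_i(\tau X)-d_i\tau^pX_i^p$ have valuation at least $p^2s=ps+\sigma'$. If $\ord(d_i)<\sigma'$, it follows that $\Psi_i(\tau X)/(d_i\tau^p)$ reduces to $X_i^p$. If $\ord(d_i)\geq\sigma'$, then by \eqref{eq:Psi} the series $\Psi_i(\tau X)/\tau^{p^2}$ reduces to $X_i^{p^2}$ plus terms of degree $1$ and $p$. The second case occurs for at least one $i$. Lemma~\ref{lem:count} gives at least $p^{g+1}$ zeros in $B(s)$.
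\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By \ref{par:suff} and Proposition~\ref{prop:key}, it remains to show that (ii) implies (i). We may assume that $\sigma>0$. Let $A$ lift the matrix of $\Phi$, and let $\kappa$ be its corank modulo $\fm$. On the special fiber of $G$, the kernel of $V$ has order $p^{h-g}$ and tangent space of dimension $\kappa$, so $\kappa\leq h-g$. Apply (ii) to the $p^N$-torsion of $G_A\times(\Q_p/\Z_p)^{h-g-\kappa}$. We find that $C_N(G_A)$ exists. By Proposition~\ref{prop:extremal} and \eqref{eq:levels} we have $r_N(G_A)>s$, and Proposition~\ref{prop:key} gives (i). \qed

\subsection{Proof of Corollary~\ref{cor:bounds}}
For $N\geq2$, either hypothesis implies the criterion, because $\lambda\leq\sigma\leq p\lambda/(p-1)$. For $N=1$, use Proposition~\ref{prop:ball} in the first case and Lemmas~\ref{lem:fixed} and~\ref{lem:torsion} in the second.

For optimality, take the operator of Example~\ref{eg:cyclic} with $H=p^{2-N}(p^g-1)/(p^{g+1}-1)$. The criterion fails, so $G_A$ has no level-$N$ canonical subgroup. When $g=1$ we have $\sigma=1/(p^{N-2}(p+1))$, and as $g\to\infty$ we have $\lambda\to(p-1)/p^N$. \qed

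\section{A converse for individual groups}\label{sec:converse}

\begin{prop}\label{prop:near}
Suppose that $G$ is connected of codimension $c\geq1$, and that $G[p]\cap B(r)$ has order $p^g$. Then
\[ r>\min\Bigl\{\frac{\sigma}{p(p^c-1)},\ \frac1{p^{c+1}-1}\Bigr\}. \]
\end{prop}

\begin{proof}
We may assume that $r\leq1/(p^{c+1}-1)$. Lift $V$ to a tuple $W$ of series in $R[[Y]]$ without constant term, and let $A$ be its linear part. The isogeny $V$ makes $(R/pR)[[Y]]$ free of rank $p^c$ over $(R/pR)[[X]]$. By $p$-adic completeness the same holds for $W$ over $R$, so $R[[Y]]/(W)$ is free of rank $p^c$. The difference $[p](X)-W(X^{(p)})$ is divisible by $p$ and has no constant term. Therefore
\begin{equation}\label{eq:approx}
\ord(W(x^{(p)}))\geq1+\ord(x)\qquad(x\in G[p]).
\end{equation}

Let $Q$ be a complement of $G[p]\cap B(r)$ in $G[p]$. It has order $p^c$. For distinct $x,x'\in Q$ we have
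\[ \ord\bigl(x^{(p)}-(x')^{(p)}\bigr)=p\ord(x-_Gx')<pr<1. \]
Choose a primitive $e\in R^g$ with $\ord(Ae)\geq\sigma$. Since $k$ is infinite, some linear form $l$ over $R$ preserves the valuations of $e$ and of all these differences. Put $z_x=l(x^{(p)})$ and $\Pi(T)=\prod_{x\in Q}(T-z_x)$. As $Q$ is a group, all the numbers $\Pi'(z_x)$ have the same valuation
\[ \Delta=p\sum_{x\in Q\setminus\{0\}}\ord(x)<p(p^c-1)r. \]

Let $\chi$ be the characteristic polynomial of $l$ acting on $R[[Y]]/(W)$. By Cayley--Hamilton, $\chi(l(Y))$ lies in the ideal $(W)$. Comparing constant terms gives $\chi(0)=0$. Comparing linear terms and evaluating at $e$ gives $\ord(\chi'(0))\geq\sigma$. Evaluating at $x^{(p)}$ and using \eqref{eq:approx} gives $\ord(\chi(z_x))\geq1+\ord(x)$.

The polynomial $\chi-\Pi$ has degree less than $p^c$. Lagrange interpolation at the $z_x$ yields
\[ \chi'(0)-\Pi'(0)=-\sum_{x\in Q\setminus\{0\}}\frac{\chi(z_x)}{z_x}\cdot\frac{\Pi'(0)}{\Pi'(z_x)}. \]
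The right side has valuation greater than $1-(p-1)r\geq p(p^c-1)r>\Delta$. Hence $\sigma\leq\ord(\chi'(0))=\Delta<p(p^c-1)r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}(a),(b)}
Passing to $G^\circ$ does not increase $c$, so we may assume that $G$ is connected. If $c=0$ then $V$ is an isomorphism and $\sigma=0$. If $c=1$ and $C_N$ exists, then Proposition~\ref{prop:near} gives $r_N>s$. If $c\geq1$ and $C_{N+c}$ exists, then \eqref{eq:levels} and Proposition~\ref{prop:near} give
\[ r_N\geq p^cr_{N+c}>\min\{\sigma/p,\ 1/p\}\geq s. \]
In each case the criterion holds, by Proposition~\ref{prop:key}. The other implication in (a) is part of Theorem~\ref{thm:main}. \qed

\section{Groups with $c$ additional levels}\label{sec:examples}

\subsection{}\label{par:quotient}
To prove Theorem~\ref{thm:converse}(c) we start from a product whose canonical subgroup lies entirely in one factor. We then raise the level by dividing by complements of $C_1$, as in the theory for elliptic curves \cite[Theorem~3.10.7]{Ka}.

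Let $Q\subset G[p]$ be a subgroup, identified with its schematic closure. Let $\psi:G\to G'=G/Q$ be the quotient map, and let $\pi:G'\to G$ satisfy $\pi\circ\psi=[p]$. The algebra $R[[X]]/(\psi)$ of $Q$ is flat with reduced generic fiber. So a series vanishing at every point of $Q$ lies in $(\psi)$. Its linear part then vanishes in the cotangent space $\omega_Q$, which is the cokernel of the transpose of $d\psi$.

\begin{lem}\label{lem:climb}
Suppose that $C_n(G)$ is cut out at $r>0$, where $n\geq1$, and that $G[p]=C_1\oplus Q$. Suppose also that $\omega_Q$ is killed by an element of valuation $1-\delta$, where $(p-1)r/p\leq\delta\leq1$. Then:
\begin{enumerate}
\item[(i)] $\pi^{-1}(B(pv))=B(v)$ for $0<v\leq\delta/(p-1)$.
\item[(ii)] For $0\leq j\leq n$, the subgroup $C_{j+1}(G')$ exists, is cut out at $r/p$, and equals $\pi^{-1}(C_j(G))$. Here $C_0=0$.
\end{enumerate}
\end{lem}

\begin{proof}
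Let $\ord(\varpi)=\delta$. The matrix $d\pi=p(d\psi)^{-1}$ vanishes modulo $\varpi$, so $\pi$ factors through Frobenius over $R/\varpi$. Since $\pi$ and Frobenius both have degree $p^g$, we get
\[ \pi(X)=\iota(X^{(p)})+\varpi\,\epsilon(X), \]
where $\iota$ and $\epsilon$ are integral without constant term and $\iota$ has linear part in $\GL_g(R)$. If $\ord(x)<v$, this gives $\ord(\pi x)=p\ord(x)$. If $\ord(x)\geq v$, it gives $\ord(\pi x)\geq pv$. This proves (i).

We have $\pi(G'[p])=Q$ and $Q\cap B(r)=0$. So (i) gives $G'[p]\cap B(r/p)=\ker\pi$, which has order $p^g$. The group $\pi^{-1}(C_j)$ lies in $B(r/p)$, is killed by $p^{j+1}$, and has order $p^{(j+1)g}$. Now (ii) follows from \ref{par:levels}.
\end{proof}

\subsection{}
Let $p$ be odd, let $c\geq3$, and put $t=1/(p^c-1)$. For a rational number $r$ set
\[ \eta=\frac{(p-1)r}{p^2},\qquad\gamma=p^{c-1}(p-1)r,\qquad\rho=p^{c-1}t-\eta,\qquad\nu=1-(p-1)\rho. \]
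The inequalities
\begin{equation}\label{eq:params}
r<\frac1{p^c-2},\qquad p^{c-2}r+\eta<\frac1{p^2-1},\qquad\rho>\frac1p
\end{equation}
hold at $r=t$; the second amounts to $p^c>p^3-p+1$. Fix a rational $r>t$ for which they still hold. Then
\[ \eta<t,\qquad0<\nu<\frac1p,\qquad\frac{p-1}p<\gamma<\frac p{p+1}. \]

\begin{lem}\label{lem:factor}
There is a connected $p$-divisible group $J$ over $R$, of dimension $c$ and height $c+1$, with the following properties.
\begin{enumerate}
\item[(i)] Some $\xi\in J[p]$ has $\ord(\xi)=\rho$.
\item[(ii)] Some $y\in J[p]$ has $\ord(y)\leq p^{c-2}r$.
\item[(iii)] Every point of $J[p^{c-1}]$ has valuation at least $r$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $a,\alpha\in R$ of valuations $\gamma,\nu$. Define $z\in R^c$ by $z_1=1$ and $z_{i+1}^p=\alpha z_i$, so that $\ord(z_i)<\nu/(p-1)$. Since $p$ is odd, $p\ord(z_c)<1/(p-1)<\gamma$. It follows that $b=(\alpha z_c-a)/z_c^p$ lies in $R$. Define $A$ by
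\[ Ax=(x_2,\ldots,x_c,\ ax_1+bx_c), \]
and let $J=G_A$ as in Proposition~\ref{prop:extremal}. The elementary divisors of $A$ are $1,\ldots,1,a$, so $J$ has height $c+1$ and $\sigma=\gamma$.

We have $Az^{(p)}=\alpha z$. So a multiple $u$ of $z$, of valuation $-\nu/(p-1)$, satisfies $Au^{(p)}=u$. Lemma~\ref{lem:torsion} gives (i). By Proposition~\ref{prop:ball}, only $p^c$ of the $p^{c+1}$ points of $J[p]$ have valuation greater than $\gamma/(p(p-1))=p^{c-2}r$. This gives (ii).

For (iii), put $m=c-1$ and work first over the $\F_p$-algebra $R/a$. The direct summand $\{x_c=0\}$ of the Lie algebra is stable under $\Phi$ and killed by $\Phi^m$. We use the equivalence between finite locally free $p$-Lie algebras and groups of height one \cite[VII$_{\mathrm A}$, 7.4]{SGA3}. It attaches to this summand a finite locally free subgroup $M$ of rank $p^m$ in the kernel of Frobenius, with $V^m$ vanishing on $M^{(p^m)}$. Since $J$ has codimension $1$, the kernel of $V^m$ also has rank $p^m$. It therefore equals $M^{(p^m)}$, and is killed by Frobenius.

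Let $W$ be a lift to $R[[Y]]$, without constant term, of the series $V^m$ over $R/pR$. We have shown that each $Y_i^p$ lies in the ideal $(W)+a\cdot(Y)$. Also, $[p^m](X)-W(X^{(p^m)})$ is divisible by $p$ and has linear term $p^mX$. Evaluate at $Y=x^{(p^m)}$, where $x\in J[p^m]$ is nonzero of valuation $v$. Since $m\geq2$, we obtain
\[ p^cv\geq\min\{\gamma+p^{c-1}v,\ 2+v,\ 1+2v\}. \]
Hence $v\geq\min\{r,\ 2t,\ 1/(p^c-2)\}=r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}(c)}
Let $L$ be the one-dimensional Lubin--Tate group with $[p](X)=pX+X^{p^c}$. Its nonzero $p$-torsion points have valuation $t$, and $\mu_{p-1}$ acts on $X$ by scalars. The product $G^{0}=L\times J$, with coordinates $(X,Y)$, has dimension $c+1$ and codimension $c$. Since $r>t$, Lemma~\ref{lem:factor}(iii) gives
\[ G^{0}[p^{c-1}]\cap B(r)=J[p^{c-1}]\cong(\Z/p^{c-1}\Z)^{c+1}. \]
So $C_{c-1}(G^{0})$ exists and is cut out at $r$. We shall construct groups $G^{j}$ isogenous to $G^0$, for $j\geq1$, such that
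\begin{equation}\label{eq:tower}
C_{c-1+j}(G^{j})\text{ is cut out at }r/p^j,\qquad r_j(G^{j})<\frac{\theta_j}{p+1}.
\end{equation}

\emph{The first quotient.} Choose a surjective homomorphism $\phi:L[p]\to\F_p$, and let $Q=\{(x,\phi(x)\xi):x\in L[p]\}$. This is a complement of $C_1(G^{0})=J[p]$. The series
\[ P(X)=\prod_{x\in\ker\phi}(X+_Lx) \]
is invariant under translation by $\ker\phi$, and satisfies $P(\zeta X)=\zeta P(X)$ for $\zeta\in\mu_{p-1}$. We have $\ord(P'(0))=(p^{c-1}-1)t$. If $\phi(x_1)=1$, then $\ord(P(x_1))=p^{c-1}t$.

Let $l(Y)$ be a linear form over $R$ with $\ord(l(\xi))=\rho$. Then $\beta=P(x_1)/l(\xi)$ has valuation $\eta$. The group $\F_p^\times$ acts on $p$-torsion through $\mu_{p-1}$, hence by scalars on the coordinates. So both of the series
\[ P(X)-\beta l(Y)\qquad\text{and}\qquad l(Y)^p-l(\xi)^{p-1}l(Y) \]
vanish on $Q$. In $\omega_Q$ we obtain the relations $P'(0)X=\beta l$ and $l(\xi)^{p-1}l=0$. Thus $X$ and $l$ are both killed by an element of valuation
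\[ (p^{c-1}-1)t-\eta+(p-1)\rho=1-p\eta. \]
The admissible forms $l$ span all linear forms in $Y$. So Lemma~\ref{lem:climb} applies to $G^{1}=G^{0}/Q$ with $\delta=p\eta=(p-1)r/p$, and gives the first half of \eqref{eq:tower}.

Now choose $l$ so that also $\ord(l(y))=\ord(y)$. Since $P-\beta l$ lies in $(\psi)$, we get
\[ \ord(\psi(0,y))\leq\eta+\ord(y)<\frac1{p^2-1} \]
from Lemma~\ref{lem:factor}(ii) and \eqref{eq:params}. The point $\psi(0,y)$ lies in $\ker\pi=C_1(G^{1})$. This proves \eqref{eq:tower} for $j=1$.

\emph{The later quotients.} Given $G^{j}$ with $j\geq1$, let $Q$ be any complement of $C_1$ in $G^{j}[p]$, and put $G^{j+1}=G^{j}/Q$. The nonzero points of $Q$ have valuation less than $r/p$. The linear forms $l$ that preserve their valuations span all linear forms, and for each of them $\prod_{x\in Q}(l-l(x))$ vanishes on $Q$. So $\omega_Q$ is killed by an element of valuation less than $(p^c-1)r/p<1/2$. Lemma~\ref{lem:climb} applies with $\delta=1/2$. Part (ii), together with part (i) for $v=\theta_{j+1}/(p+1)$, gives \eqref{eq:tower} for $j+1$.

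\emph{Conclusion.} The group $G^{N}$ has codimension $c$ and a canonical subgroup of level $N+c-1$. If it satisfied the criterion at level $N$, we would have $(p+1)\lambda<p^{2-N}$. Theorem~\ref{thm:main} would then give
\[ r_N(G^{N})=\theta_N-\frac{\lambda}{p-1}>\frac{\theta_N}{p+1}, \]
contradicting \eqref{eq:tower}. \qed

\end{document}
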